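# A short proof of uniqueness and of the smoothing effects for fractional very fast diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boudaoud, de Pablo and Quirós recently obtained uniqueness and a classification of smoothing effects for nonnegative very weak solutions of $\partial_tu+(-\Delta)^{\sigma/2}u^m=0$ in the very fast range. We give short proofs of both. Uniqueness follows from two explicit test functions and needs no weighted integrability of $u$. The forward effect, the backward effect and extinction all follow from one truncation estimate. The same estimate answers their question about data in the critical Lebesgue space.

## 1. Results

Let $N\ge1$, $0<\sigma<2$ and $0<m<1$. Put $L=(-\Delta)^{\sigma/2}$ and $\rho(x)=(1+|x|)^{-N-\sigma}$. We study

$$\partial_tu+Lu^m=0\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(0)=u_0. \tag{1}$$

As in [1], all data and solutions are nonnegative. A *solution* is a very weak solution in the sense of [1, Definition 2.1]. This means that
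$$u\in C([0,\infty);L^1_{\rm loc}),\qquad u^m\in L^1_{\rm loc}((0,\infty);L^1(\rho\,dx)),$$
and that (1) holds in distributions. For $1<p<\infty$, the space $\mathcal M^p=L^{p,\infty}$ has the quasi-norm $\|h\|_{\mathcal M^p}=\sup_{\lambda>0}\lambda\,|\{|h|>\lambda\}|^{1/p}$.

**Theorem 1 (uniqueness and comparison).** Any two solutions satisfy
$$\int (u(t)-\hat u(t))_+\le\int(u_0-\hat u_0)_+\qquad\text{for all }t\ge0. \tag{2}$$
In particular, $u_0\le\hat u_0$ implies $u\le\hat u$, and a solution is determined by its datum. A solution exists for every $u_0\in L^1+L^\infty$.

In the next two theorems,
$$0<m\le m_c:=\frac{N-\sigma}{N},\qquad p^*:=\frac{N(1-m)}{\sigma}\ge1 .$$

**Theorem 2 (smoothing).** In (a)–(d) write $A=\|u_0\|_{\mathcal M^p}$. Constants depend only on $N,\sigma,m,p$, and $t>0$ is arbitrary.

- **(a)** The norm $\|u(t)\|_p$ is nonincreasing for $1\le p\le\infty$, and $\|u(t)\|_{\mathcal M^p}\le CA$ for $1<p<\infty$.
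- **(b)** If $p^*<p<\infty$, then $\|u(t)\|_\infty\le C\,(A^pt^{-N/\sigma})^{1/(p-p^*)}$.
- **(c)** If $1<p<p^*$, then $\|u(t)\|_1\le CA^p\,(A^pt^{-N/\sigma})^{(p-1)/(p^*-p)}$.
- **(d)** If $p=p^*>1$, then $u(t)=0$ for $t\ge CA^{1-m}$.
- **(e)** If $p^*>1$ and $u_0\in L^{p^*}$, then $u(t)\in L^1\cap L^\infty$.

By interpolation with (a), data in $\mathcal M^p$ give $u(t)\in L^q$ for $p<q\le\infty$ in case (b), and for $1\le q<p$ in case (c).

**Theorem 3 (sharpness).** Here $\mathcal M^1$ stands for $L^1$ and $\mathcal M^\infty$ for $L^\infty$. In each of the following cases there is $u_0\in L^p$ such that $u(t)\notin\mathcal M^q$ for every $t>0$:

- **(i)** $1\le p<p^*$ and $p<q\le\infty$;
- **(ii)** $p^*<p\le\infty$ and $1\le q<p$;
- **(iii)** $p=p^*=1$ and $1<q\le\infty$.

In particular, these solutions never become extinct. Moreover:

- **(iv)** If $p^*>1$, the solution with datum $|x|^{-N/p^*}\in\mathcal M^{p^*}$ belongs to no $\mathcal M^q$ with $q\ne p^*$ before it becomes extinct.

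### Previous results

De Pablo, Quirós, Rodríguez and Vázquez [2] developed the theory for integrable data. Bonforte and Vázquez [3] constructed solutions in weighted $L^1$ spaces. Vázquez and Volzone [4] proved (b) for minimal solutions. Ruiz-Cases [5] obtained uniqueness of weighted solutions for $m>m_c$.

For $m\le m_c$, the best result, and the only proof I know, is that of Boudaoud, de Pablo and Quirós [1]. Their Theorems 3.3 and 3.4 give uniqueness and comparison for solutions that also lie in a weighted $L^1$ space. Their Theorems 4.1, 4.5–4.7, 5.1 and 6.1, with their explicit critical solution, give the classification in Theorem 2(a)–(d) and Theorem 3.

For $\sigma=2$, uniqueness is due to Herrero and Pierre [6] for strong solutions, and to Grillo, Muratori and Punzo [7] for distributional solutions in an $L^2_{\rm loc}$ setting. The local smoothing theory, including delayed regularization in critical spaces, is in Vázquez's book [8].

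### What is new

The main contribution is the proof, which uses no result of [1], [3], [4] or [5].

| Result | Proof in [1] | Proof here |
|---|---|---|
| Uniqueness | Kato's inequality for very weak solutions, the weighted estimate of [5], Silvestre's mean value inequality | Two test functions |
| Forward effect and extinction | The smoothing theorem of [4], symmetrization, an explicit solution | One truncation estimate |
| Backward effect | Symmetrization, self-similar solutions, a tail bound, an iteration on exponents | Truncate the datum and apply (2) |
| Counterexamples (i), (ii) | Self-similar profiles and the smoothing theorems | One rescaled bump |

Two statements are also stronger. Theorem 1 has no weighted hypothesis on $u$. Theorem 2(e) settles both the forward and the backward question left open at the end of [1, Section 6].

Avoiding Kato's inequality has a further advantage. In [1, Proposition 3.1], the approximation errors are bounded for a fixed test function, which is afterwards chosen to depend on the approximation. I do not see how to make those bounds uniform. The proof below has no such step.

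### Sources of the ideas

The first test function is Oleinik's [9], made nonnegative by a Skorokhod reflection in time. I have not seen this modification elsewhere. Passing through the minimal solution follows [7].

The second test function is a resolvent, as in [10, 11], combined with concavity in the spirit of [6, 12]. Combining potential estimates with the Bénilan–Crandall inequality [13] is the Green function method of Bonforte and Vázquez; see [14, 15] and [1, Theorem 4.3]. We apply it to truncations, with De Giorgi's iteration. Example (iii) adapts the construction of [16], as does [1].

## 2. Standard facts

We use three published facts.

**(F1)** [2, Theorems 2.1–2.4]. Every datum $v_0\in L^1\cap L^\infty$ has a solution $v\in C([0,\infty);L^1)$, which we call *standard*, with nonincreasing $L^1$ and $L^\infty$ norms. Any two standard solutions satisfy (2). If $m=m_c$, standard solutions conserve mass.

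**(F2)** [17]. The kernel $P_s$ of $e^{-sL}$ is an even probability density, and $P_s(x)\le Cs|x|^{-N-\sigma}$.

For $h\ge0$ put $Ih=\int_0^\infty P_s*h\,ds$. If $N>\sigma$, this is the Riesz potential $c|x|^{\sigma-N}*h$.

**(F3)** (Weak Hardy–Littlewood–Sobolev inequality [18].) If $1<p<N/\sigma$ and $\theta=N/(N-\sigma p)$, then $\|Ih\|_{\mathcal M^{\theta p}}\le C\|h\|_{\mathcal M^p}$.

We also need two elementary observations. The first is that
$$|\psi|+|D^2\psi|\le\rho\quad\Longrightarrow\quad|L\psi|\le C\rho. \tag{3}$$
To see this, write $L\psi(x)=c\int(2\psi(x)-\psi(x+y)-\psi(x-y))|y|^{-N-\sigma}dy$. Use Taylor's formula for $|y|<1$, and $\rho*\rho\le C\rho$ for $|y|>1$.

Fix a smooth $\chi$ with $1_{B_1}\le\chi\le1_{B_2}$, and put $\chi_R=\chi(\cdot/R)$. The second observation is that every solution satisfies, for all $t>0$,
$$\int_0^tu^m\,ds\in L^1(\rho\,dx),\qquad u(t)+L\int_0^tu^m\,ds=u_0\quad\text{in }\mathcal D'(\mathbb R^N). \tag{4}$$
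Indeed, the definition gives this with initial time $\tau>0$ in place of $0$. Test that identity with $\chi$. Since $-L\chi\ge c\rho$ outside $B_3$ and $u\in C([0,t];L^1(B_3))$, the integral $\int_\tau^t\int u^m\rho$ stays bounded as $\tau\to0$. So we may let $\tau\to0$.

## 3. Uniqueness

**Lemma 4.** Let $u,v$ be solutions with $v_0\le u_0$. If $v$ is bounded and integrable on $Q=\mathbb R^N\times(0,T)$, then $v\le u$ in $Q$.

*Proof.* Put $z=v-u$ and $f=v^m-u^m$. These functions have the same sign, and both are bounded above. Let $M=\|v\|_{L^\infty(Q)}^m$, let $\delta,R>0$, and let $\eta_\varepsilon\ge0$ be a compactly supported mollifier in $x$. Define
$$b=\delta+M(1-\chi_R),\qquad Z=\eta_\varepsilon*z,\qquad F=\eta_\varepsilon*f-b .$$
The functions $Z,F$ and their $x$-derivatives are continuous, and $F<0$ outside $B_{2R}$. By (4), $Z$ is absolutely continuous in $t$, and
$$\partial_tZ+LF=ML\chi_R,\qquad Z(0)\le0. \tag{5}$$

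*The test function.* Set
$$\phi(x,t)=\max_{t\le s\le T}\int_t^sF(x,r)\,dr .$$
It is nonnegative and Lipschitz, and it vanishes for $t=T$ and for $x\notin B_{2R}$.

Fix $x$. Then $\phi(t)=\max_{[t,T]}G-G(t)$, where $G'=F$. Where $\phi>0$, this maximum is locally constant, so $\partial_t\phi=-F$. Where $\phi=0$ and $t<T$, we have $F\le0$, and $\partial_t\phi=0$ almost everywhere. Hence
$$F=-\partial_t\phi-n,\qquad n\ge0,\qquad n\phi=0 .$$
Therefore, for all $x,y$ and almost every $t$,
$$(F(x)-F(y))(\phi(x)-\phi(y))=-\tfrac12\partial_t(\phi(x)-\phi(y))^2+n(x)\phi(y)+n(y)\phi(x).$$
The integral of the right side over $(0,T)$ is nonnegative, because $\phi(T)=0$. Integrating against $|x-y|^{-N-\sigma}dx\,dy$ gives
$$\iint_Q\phi\,LF\ge0 .$$
The integrals converge absolutely, since $\phi$ is Lipschitz with compact support, $F$ is locally Lipschitz in $x$, and $F\rho\in L^1(Q)$.

*The estimate.* Multiply (5) by $\phi$ and integrate by parts in time. Since $Z(0)\phi(0)\le0$ and $\phi\le\int_0^TF_+\,dt$, we get
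$$\iint_{\{\phi>0\}}ZF\le M\iint_Q\phi\,L\chi_R\le CMTR^{-\sigma}\iint_Q(v^m-\delta)_+=:C_\delta R^{-\sigma}.$$
The constant $C_\delta$ is finite because $v\in L^1(Q)$, and it does not depend on $\varepsilon$ or $R$. In $Q$ we have $\{F>0\}\subset\{\phi>0\}\subset Q_R:=B_{2R}\times(0,T)$. Thus
$$\iint_{Q_R}ZF_+\le\iint_{Q_R}Z_+F_-+C_\delta R^{-\sigma}.$$

Let $\varepsilon\to0$. In each product both factors converge in $L^1(Q_R)$, and one of them ($F_+$ or $Z_+$) is uniformly bounded. So the integrals converge, and
$$\iint_Qz\,(f-b)_+\le\iint_Qz_+(b-f)_++C_\delta R^{-\sigma}\le\iint_Qvb+C_\delta R^{-\sigma}.$$
The integrand on the left is nonnegative. Let $R\to\infty$ and then $\delta\to0$. Fatou's lemma gives $\iint_Qzf_+=0$, that is, $v\le u$. ∎

**Lemma 5.** Let $u\ge v\ge0$ be measurable, locally integrable in $x$ at each time, and satisfy (4) with data $u_0\ge v_0$. If $I(u_0-v_0)\in L^1_{\rm loc}$, then
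$$\int_0^T(u^m-v^m)\,dt\le I(u_0-v_0)\qquad\text{for all }T>0 .$$

*Proof.* Put $z=u-v$, $f=u^m-v^m$ and $W(t)=\int_0^tf\,ds$. Note that $0\le f\le z^m$. Fix a probability density $g\in C_c^\infty$, and put $a=\int g\,Iz_0$. For $\lambda>0$ let
$$\psi=\int_0^\infty e^{-\lambda s}P_s*g\,ds .$$
Then $L\psi=g-\lambda\psi$, the function $\lambda\psi$ is a probability density, and $\int z_0\psi\le a$.

By (F2), $\psi$ and its derivatives are $O(\rho)$. So by (3), $L(\psi\chi_R)$ is bounded by $C\rho$ uniformly in $R\ge1$, and it converges pointwise to $L\psi$. Test (4) with $\psi\chi_R$ and let $R\to\infty$. This gives
$$Y(t):=\int z(t)\psi+\int W(t)g\le a+\int_0^t\!\!\int f\,\lambda\psi .$$
In particular $S=\sup_{t\le T}Y(t)$ is finite. By Jensen's inequality,
$$\int f\,\lambda\psi\le\Big(\lambda\int z\psi\Big)^m\le\lambda^m(1+S).$$
Hence $S\le a+T\lambda^m(1+S)$. For small $\lambda$ it follows that
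$$\int W(T)g\le S\le\frac{a+T\lambda^m}{1-T\lambda^m}.$$
Let $\lambda\to0$. Since $g$ is arbitrary, the lemma follows. ∎

**Proof of Theorem 1.** Given $u_0$, let $v_n$ be the standard solution with datum $\min(u_0,n)1_{B_n}$. By (F1), the $v_n$ increase to a limit $v$.

Suppose $u$ is a solution with datum $u_0$. Lemma 4 gives $v\le u$. By dominated convergence, $v$ satisfies (4) with datum $u_0$. Lemma 5 then gives $v=u$ almost everywhere, and (4) gives $v(t)=u(t)$ for every $t$. So every solution is the limit of its standard approximations, and (2) follows from (F1) and Fatou's lemma.

For existence, let $u_0\in L^1+L^\infty$, and choose $k$ with $(u_0-k)_+\in L^1$. The standard approximations of the constant datum $k$ lie below $k$, so (F1) gives
$$\int(v_n(t)-k)_+\le\int(u_0-k)_+ .$$
Thus $v(t)$ is bounded in $L^1+L^\infty$, and $v$ satisfies (4). Subtracting the identities (4) for $v$ and $v_n$, we get
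$$\sup_{t\le T}\int(v-v_n)(t)\chi_R\le\int(u_0-v_n(0))\chi_R+C_R\int_0^T\!\!\int(v^m-v_n^m)\rho\longrightarrow0 .$$
Hence $v\in C([0,\infty);L^1_{\rm loc})$, and $v$ is a solution. ∎

## 4. Smoothing

From now on $m\le m_c$.

### Norm bounds and scaling

Constants are solutions, so (2) gives
$$\int(u(t)-k)_+\le\int(u_0-k)_+\qquad(k\ge0). \tag{6}$$
For $h\ge0$ and $1<p<\infty$, the layer-cake formula gives
$$\|h\|_p^p=p(p-1)\int_0^\infty k^{p-2}\int(h-k)_+\,dx\,dk$$
and
$$\lambda\,|\{h>2\lambda\}|\le\int(h-\lambda)_+\le\frac{\lambda^{1-p}}{p-1}\|h\|_{\mathcal M^p}^p. \tag{7}$$
So (6) implies $\|u(t)\|_p\le\|u_0\|_p$ for $1\le p\le\infty$, and also
$$\|(u(t)-k)_+\|_{\mathcal M^p}\le C\|(u_0-k)_+\|_{\mathcal M^p}\qquad(k\ge0). \tag{8}$$
Since the initial time can be shifted, this proves Theorem 2(a). Note also that $\mathcal M^p\subset L^1+L^\infty$ by (7).

If $u$ is a solution, then so is
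$$h\,u\Big(\frac xr,\frac t{h^{1-m}r^\sigma}\Big)\qquad(h,r>0). \tag{9}$$
Take $r=1$ and $h<1$, and compare with $u$. This gives the Bénilan–Crandall property:
$$U(t):=t^{-1/(1-m)}u(t)\quad\text{is nonincreasing in }t .$$

### The truncation estimate

**Proposition 6.** Let $p\ge p^*$ and $1<p<N/\sigma$. There are $c,C>0$ such that, for all $k,t>0$,
$$\|(u_0-k)_+\|_{\mathcal M^p}^p\le c\,t^{N/\sigma}k^{p-p^*}\quad\Longrightarrow\quad u(t)\le Ck .$$

*Proof.* The statement is invariant under (9), so we may assume $k=1$ and $t=2$.

Let $0<s<s'$ and $\ell\ge1$. The solution that starts at time $s$ from $\max(u(s),\ell)$ lies above $u$ and above the constant $\ell$. Apply Lemma 5 to this solution and the constant. We get
$$\int_s^{s'}(u^m-\ell^m)\,d\tau\le I\big((u(s)-\ell)_+\big),$$
where the potential is locally integrable by (8) and (F3). For $s<\tau<s'$ we have $u(\tau)\ge s^{1/(1-m)}U(s')$. Choosing $\ell=s^{1/(1-m)}\kappa$ with $s,\kappa\ge1$, we obtain
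$$U(s')^m-\kappa^m\le\frac s{s'-s}\,I\big((U(s)-\kappa)_+\big). \tag{10}$$

Use the numbers $t_j=2-2^{-j}$, $j\ge0$, both as times and as levels. Put
$$h_j=(U(t_j)-t_j)_+,\qquad a_j=\|h_j\|_{\mathcal M^p}.$$
At a point where $h_{j+1}>\lambda>0$,
$$U(t_{j+1})^m-t_j^m\ge(1+\lambda)^m\big(1-(t_j/t_{j+1})^m\big)\ge m2^{-j-2}(1+\lambda)^m .$$
By (10) with $s=\kappa=t_j$ and $s'=t_{j+1}$, at such a point $Ih_j\ge m4^{-j-2}(1+\lambda)^m$. So (F3) gives
$$\lambda\,|\{h_{j+1}>\lambda\}|^{1/p}\le C_1\,\lambda(1+\lambda)^{-m\theta}\,(4^ja_j)^\theta,\qquad\theta=\frac N{N-\sigma p}>1 .$$
The condition $p\ge p^*$ says exactly that $m\theta\ge1$. Hence
$$a_{j+1}\le C_1(4^ja_j)^\theta .$$

Let $D=4^{\theta/(\theta-1)}$. If $c$ is small, (8) gives $C_1a_0^{\theta-1}\le1/D$. Induction then gives $a_j\le a_0D^{-j}$, so $h_j\to0$ in measure. Since $U(2)\le U(t_j)\le2+h_j$, we conclude that $U(2)\le2$. ∎

### Proof of Theorem 2(b)–(e)

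In (b)–(d) we may assume $0<A<\infty$.

**(b)** Fix $r$ with $p^*<r<\min(p,N/\sigma)$. Then $\|(u_0-k)_+\|_{\mathcal M^r}^r\le k^{r-p}A^p$. Apply Proposition 6 with exponent $r$, and with $k$ defined by $A^p=c\,t^{N/\sigma}k^{p-p^*}$.

**(d)** If $A^{p^*}\le c\,t^{N/\sigma}$, then Proposition 6 with $p=p^*$ applies for every $k>0$. Hence $u(t)=0$.

**(c)** Apply (2) to $u$ and the solution with datum $\min(u_0,k)$. By (d), the latter has vanished at time $t$ if its datum is small. Thus
$$\|\min(u_0,k)\|_{\mathcal M^{p^*}}^{p^*}\le c\,t^{N/\sigma}\quad\Longrightarrow\quad\|u(t)\|_1\le\int(u_0-k)_+ . \tag{11}$$
For $p<p^*$ we have $\|\min(u_0,k)\|_{\mathcal M^{p^*}}^{p^*}\le k^{p^*-p}A^p$. Define $k$ again by $A^p=c\,t^{N/\sigma}k^{p-p^*}$. Then (11) and (7) give $\|u(t)\|_1\le k^{1-p}A^p/(p-1)$, which is the stated bound.

**(e)** Fix $t>0$. As $k\to\infty$, $\|(u_0-k)_+\|_{p^*}\to0$, so $u(t)\in L^\infty$ by Proposition 6. As $k\to0$, $\|\min(u_0,k)\|_{p^*}\to0$, so $u(t)\in L^1$ by (11) and (7). ∎

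## 5. Proof of Theorem 3

Let $w$ be the solution with datum $1_{B_1}$. By continuity in $L^1_{\rm loc}$, there is $\tau>0$ such that $|\{w(t)>1/2\}|\ge|B_1|/2$ for $t\le\tau$. Rescale $w$ by (9) with $h=r^{-N/a}$, and compare. For $1\le q\le\infty$ we find
$$u_0\ge r^{-N/a}1_{B_r}\quad\Longrightarrow\quad\|u(t)\|_{\mathcal M^q}\ge c\,r^{N/q-N/a}\quad\text{for }t\le\tau r^{\sigma(1-p^*/a)}. \tag{12}$$

**(i)** Choose $p<a<\min(p^*,q)$ and $u_0=|x|^{-N/a}1_{B_1}\in L^p$. Then (12) applies for all $r\le1$. As $r\to0$, both the lower bound and the length of the time interval tend to infinity.

**(ii)** Choose $\max(p^*,q)<a<p$ and $u_0=\min(1,|x|^{-N/a})\in L^p$. Then (12) applies for all $r\ge1$, and we conclude in the same way as $r\to\infty$.

**(iii)** Here $m=m_c$, so $w$ conserves mass and never vanishes identically. By (9), for any $\ell_j>0$ the function
$$w_j(x,t)=2^{-j}\ell_j^N\,w(\ell_jx,2^{j(1-m)}t)$$
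is a solution of mass $2^{-j}|B_1|$. Choose $\ell_j$ so large that $\|w_j(j)\|_\infty\ge j$, and let $u_0=\sum_{j\ge1}w_j(0)\in L^1$. For every $j\ge t$,
$$\|u(t)\|_\infty\ge\|w_j(t)\|_\infty\ge\|w_j(j)\|_\infty\ge j .$$
So $u(t)$ is unbounded for every $t$. It cannot belong to $\mathcal M^q$ with $1<q<\infty$ either, since Theorem 2(b) would then make $u(t+1)$ bounded.

**(iv)** The datum is invariant under rotations, and under the scalings (9) with $h=r^{-N/p^*}$, which leave time unchanged. By uniqueness, $u(t)$ has the same invariances. Hence $u(x,t)=\alpha(t)|x|^{-N/p^*}$, with $\alpha$ continuous and $\alpha(0)=1$. This function belongs to $\mathcal M^q$ with $q\ne p^*$ only if $\alpha(t)=0$. ∎

**Remark.** The proofs of (i) and (ii) use only scaling, comparison and continuity in $L^1_{\rm loc}$. They therefore apply unchanged to the solutions constructed in [6] for $\sigma=2$, $N\ge3$. This recovers the local counterexamples of [1].
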